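\documentclass[12pt]{article}
\usepackage{amssymb,latexsym}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\ptq}{p\times q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathbb{C}}
\begin{document}

\begin{center}
{\Large\bf A Short Proof of Stanley's Formula}\\[.05in]
{\Large\bf for Characters of Rectangular Shape}\\[.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\section{The main result.}
To each partition $\la\vdash n$ there corresponds an irreducible complex
representation $V^\la$ of the symmetric group $\fs_n$, with character
$\chi^\la$ and dimension $f^\la$. Let $\ptq$ be the partition whose diagram
has $p$ rows of length $q$. Stanley \cite{rc} expressed the values of
$\chi^{\ptq}$ as a sum over the factorizations of a permutation. We prove
his formula by deleting a fixed point and applying the pigeonhole principle.

For $k\leq n$ we regard $\fs_k$ as the subgroup of $\fs_n$ fixing
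$k+1,\dots,n$, and we multiply permutations from right to left. If
$w\in\fs_k$ has cycle type $\mu\vdash k$, then the \emph{normalized
character} is
  $$ \widehat{\chi}^\la(\mu,1^{n-k})
     =\frac{n!}{(n-k)!}\cdot\frac{\chi^\la(w)}{f^\la}. $$
In a sum over $\fs_k$, the symbol $\kappa(u)$ stands for the number of
cycles of $u$ on $\{1,\dots,k\}$, and $\eps(u)=(-1)^{k-\kappa(u)}$ is the
sign of $u$.

\textbf{Theorem 1} (Stanley). \emph{Let $p,q\geq 1$, and let
$w_\mu\in\fs_k$ have cycle type $\mu$, where $k\leq pq$. Then}
  $$ \widehat{\chi}^{\ptq}(\mu,1^{pq-k})
     =(-1)^k\sum_{{u,v\in\fs_k\atop uv=w_\mu}}
       p^{\kappa(u)}(-q)^{\kappa(v)}. $$

The original proof combines the Murnaghan-Nakayama rule, a hook length
identity for skew shapes, and an identity for Schur functions. Rattan
\cite{rattan} gave a proof by shifted Schur functions. F\'eray \cite{feray}
extended the formula to all shapes, and F\'eray and \'Sniady \cite{f-s}
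found a simpler proof of that extension using Young symmetrizers. Panova
and \'Sniady \cite[Remark~3.4]{p-s} indicated a proof of Theorem~1 by
Schur-Weyl duality. The last two arguments are the closest to ours, and we
compare them with it in a Note below.

We need only the following three textbook facts.
\begin{enumerate}
\item[(a)] If $\la$ has $\ell$ rows, then $V^\la$ contains a vector
$x\neq 0$ such that $tx=-x$ for every transposition $t\in\fs_\ell$. (Take a
polytabloid with first column $1,\dots,\ell$ \cite[{\S}2.3]{sagan}.)
\item[(b)] $\eps\chi^\la=\chi^{\la'}$, where $\la'$ is the conjugate of
$\la$ \cite[Exam.~I.7.2]{macd}.
\item[(c)] Under the convolution $(g*h)(w)=\sum_{uv=w}g(u)h(v)$, the
product $\chi^\la*\chi^\nu$ is $0$ if $\la\neq\nu$ and is a multiple of
$\chi^\la$ if $\la=\nu$ \cite[Thm.~2.13]{isaacs}.
\end{enumerate}

For $w\in\fs_k$ put
  $$ F_k(w)=\sum_{{u,v\in\fs_k\atop uv=w}}
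     p^{\kappa(u)}\,\eps(v)\,q^{\kappa(v)}, $$
with $F_0(1)=1$. The right-hand side of Theorem~1 is $F_k(w_\mu)$.

\textbf{Lemma.} \emph{If $k\geq 0$ and $w\in\fs_k$, then
$F_{k+1}(w)=(pq-k)F_k(w)$.}

\textbf{Proof.} Sort the factorizations $uv=w$ in $\fs_{k+1}$ by the value
$i=v(k+1)$. Since $w$ fixes $k+1$, we have $u(i)=k+1$. For each $i$, these
factorizations arise bijectively from the factorizations $u'v'=w$ in
$\fs_k$, as follows.

If $i=k+1$, adjoin the fixed point $k+1$ to $u'$ and $v'$. Each gains a
cycle and the signs are unchanged, so the contribution is $pq\,F_k(w)$.

If $i\leq k$, take $u=u't$ and $v=tv'$, where $t$ is the transposition
$(i,k+1)$. This inserts $k+1$ just after $i$ in a cycle of $u'$, and just
before $i$ in a cycle of $v'$. The numbers of cycles are unchanged and
$\eps(v)=-\eps(v')$, so each of these $k$ values of $i$ contributes
$-F_k(w)$. $\ \Box$

\textbf{Proof of Theorem~1.} Let $n=pq$, and let $\fs_n$ act on the words
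of length $n$ in $p$ letters by permuting positions. A permutation $u$
fixes $p^{\kappa(u)}$ words, so this permutation representation has
character $p^\kappa$. Suppose that it contains $V^\la$, where $\la$ has
$\ell>p$ rows, and take $x$ as in (a). Every word repeats a letter among
its first $\ell$ positions. It is therefore fixed by a transposition that
negates $x$, so its coefficient in $x$ is $0$. This contradicts $x\neq 0$.

Hence $p^\kappa$ involves only those $\chi^\la$ for which $\la$ has at most
$p$ rows. By the same statement for $q$ and by (b), $\eps q^\kappa$
involves only those for which $\la$ has at most $q$ columns. The only
partition of $pq$ satisfying both conditions is $\ptq$. Thus by (c),
  $$ F_n=p^\kappa*(\eps q^\kappa)=C\chi^{\ptq} $$
for some constant $C$. Applying the lemma $n-k$ times, we get
  \begin{equation}
    (n-k)!\,F_k(w)=F_n(w)=C\chi^{\ptq}(w)
    \qquad (w\in\fs_k,\ 0\leq k\leq n). \label{eq:main}
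  \end{equation}
The case $k=0$ gives $C=n!/f^{\ptq}$, and then (\ref{eq:main}) is the
theorem. $\ \Box$

\textsc{Note.} The plan of treating $k=pq$ first and then descending
appears in Panova and \'Sniady \cite[{\S}3]{p-s}. They regard the exterior
power $\Lambda^k(\cc^p\otimes\cc^q)$ as a module over the center of
$\cc\fs_k$. They compare its characters for consecutive $k$ by a partial
trace, identify the character at $k=pq$ by Schur-Weyl duality, and remark
that computing the trace in a basis then yields Theorem~1. Our lemma is the
combinatorial counterpart of their partial trace, which has the same factor
$pq-k$. The simplification is that both steps can be carried out on the sum
$F_k$ itself, once it is viewed as a convolution. The exterior powers, the
general linear groups, the duality and the final trace computation all drop
out. The restriction to at most $p$ rows and $q$ columns is classical; it
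occurs in \cite{rc} as the vanishing of $s_\la(1^p)s_\la(1^{-q})$ for
$\la\not\subseteq\ptq$.

F\'eray and \'Sniady \cite[{\S}2]{f-s} start from Young's idempotent, with
its exact normalizing constant, and turn a trace into a signed count of
injective fillings of the diagram. They next show that only factorizations
within $\fs_k$ contribute, and finally remove the injectivity condition by
a sign-reversing involution. None of these steps occurs in the proof above.

\section{Generalizations.}
The proof of Theorem~1 is complete, but it is worth recording that the
lemma does not depend on the shape being a rectangle. Let $\la\vdash n$.
For $u,v\in\fs_k$, let $N^\la(u,v)$ be the number of maps $T$ from
$\{1,\dots,k\}$ to the squares of $\la$ that send each cycle of $u$ into a
single row and each cycle of $v$ into a single column. Thus
$N^{\ptq}(u,v)=p^{\kappa(u)}q^{\kappa(v)}$. The following formula was
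conjectured by Stanley \cite{conj} and proved by F\'eray \cite{feray}. We
state it in the form given in \cite[Thm.~2]{f-s}.

\textbf{Proposition 1.} \emph{Let $\la\vdash n$, and let $w_\mu\in\fs_k$
have cycle type $\mu$, where $k\leq n$. Then}
  $$ \widehat{\chi}^\la(\mu,1^{n-k})
     =\sum_{{u,v\in\fs_k\atop uv=w_\mu}}\eps(v)N^\la(u,v). $$

\textbf{Proof.} Denote the right-hand side by $F^\la_k(w_\mu)$, and repeat
the proof of the lemma. When $i=k+1$, there are $n$ choices for $T(k+1)$.
When $i\leq k$, the square $T(k+1)$ shares both its row and its column with
$T(i)$, so it equals $T(i)$, and $N^\la(u,v)=N^\la(u',v')$. Hence
$F^\la_{k+1}(w)=(n-k)F^\la_k(w)$ for $w\in\fs_k$. As in (\ref{eq:main}), it
now suffices to show that $F^\la_n$ is a multiple of $\chi^\la$.

Here we do use Young symmetrizers, together with the cancellation of
\cite[Lemma~6]{f-s}. For a map $T:\{1,\dots,n\}\to\la$, let
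$a_T\in\cc\fs_n$ be the sum of all $u$ whose cycles $T$ sends into rows,
and let $b_T$ be the sum of $\eps(v)v$ over all $v$ whose cycles $T$ sends
into columns. Then
  $$ Z:=\sum_{w\in\fs_n}F^\la_n(w)\,w=\sum_T a_Tb_T, $$
and $Z$ is central because conjugation permutes the terms of the last sum.
If $T(i)=T(j)$ with $i\neq j$, then $t=(i,j)$ satisfies $a_Tt=a_T$ and
$tb_T=-b_T$, so $a_Tb_T=0$. Otherwise $T$ is a bijection, and $a_Tb_T$
generates a left ideal isomorphic to $V^\la$ \cite[Thm.~4.3]{f-h}. Thus $Z$
is a central element of the minimal two-sided ideal belonging to $V^\la$.
Every such element is a multiple of
$\sum_w\chi^\la(w^{-1})w=\sum_w\chi^\la(w)w$. $\ \Box$

\begin{thebibliography}{99}

\bibitem{feray} V. F\'eray, Stanley's formula for characters of the
symmetric group, \emph{Ann.\ Comb.} \textbf{13} (2010), 453--461;
arXiv:math/0612090.

\bibitem{f-s} V. F\'eray and P. \'Sniady, Asymptotics of characters of
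symmetric groups related to Stanley character formula, \emph{Ann.\ of
Math.} \textbf{173} (2011), 887--906; arXiv:math/0701051.

\bibitem{f-h} W. Fulton and J. Harris, \emph{Representation Theory: A First
Course}, Springer, New York, 1991.

\bibitem{isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups},
Academic Press, New York, 1976.

\bibitem{macd} I. G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, second ed., Oxford University Press, Oxford, 1995.

\bibitem{p-s} G. Panova and P. \'Sniady, Skew Howe duality and random
rectangular Young tableaux, \emph{Algebraic Combinatorics} \textbf{1}
(2018), 81--94; arXiv:1705.07604.

\bibitem{rattan} A. Rattan, Positivity results for Stanley's character
polynomials, \emph{J. Algebra} \textbf{308} (2007), 26--43;
arXiv:math/0601186.

\bibitem{sagan} B. E. Sagan, \emph{The Symmetric Group}, second ed.,
Springer, New York, 2001.

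\bibitem{rc} R. P. Stanley, Irreducible symmetric group characters of
rectangular shape, \emph{S\'em.\ Lothar.\ Combin.} \textbf{50} (2003/04),
Art.~B50d.

\bibitem{conj} R. P. Stanley, A conjectured combinatorial interpretation of
the normalized irreducible character values of the symmetric group,
arXiv:math/0606467.

\end{thebibliography}

\end{document}
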